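# Single impurity in a harmonically trapped one-dimensional Fermi gas: Convergence of the weak-coupling series uniformly in the particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gharashi, Yin, Yan, and Blume [arXiv:1501.04369] expanded the energy of one impurity in a trapped one-dimensional gas of $N$ fermions to third order in the scaled coupling $\gamma$. They extended the coefficients to large $N$ by fits and speculated that the radius of convergence is close to $2\pi$ for all $N$. We prove that the series converges in a disc $|\gamma|<\gamma_0$ whose radius does not depend on $N$. At every order $j$, the coefficient differs from that of McGuire's formula by at most $1/(2N\gamma_0^j)$. We also prove that the radius of convergence is at most $2\pi+o(1)$ for large $N$. The proof uses an explicit dressing of the Fermi sea that turns the interaction into a small perturbation, uniformly in $N$. The constant $\gamma_0$ is not evaluated.

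## I. INTRODUCTION

A mobile impurity in a homogeneous one-dimensional Fermi gas is exactly solvable when the masses are equal and the interaction has zero range [1]. The corresponding experiments take place in a harmonic trap and build up the Fermi sea one atom at a time [2]. No exact solution is known there beyond two particles. Astrakharchik and Brouzos [3] inserted the central Fermi wave number into McGuire's energy and found good agreement with Monte Carlo data. Loft *et al.* [4] examined this local density approximation further, and Levinsen *et al.* [5] treated the strongly interacting limit.

Gharashi *et al.* [6] developed the perturbative description. At weak coupling they obtained the first-order coefficient for all $N$, the second-order coefficient for $N\le80$, and the third-order coefficient for $N\le6$. They found a radius of convergence of $1.0745(2)\times2\pi$ for $N=1$ and of $2\pi$ for the local density formula, and suggested that the radius is similar for all $N$.

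It is not obvious that the radius even stays away from zero. At fixed $\gamma$, the interaction energy grows like $N$ while the unperturbed gap is one oscillator quantum. Regular perturbation theory [7], applied directly, therefore covers only $|\gamma|\lesssim1/N$. In addition, the homogeneous model exhibits Anderson's orthogonality catastrophe [8,9], so the ground state cannot be expected to stay close to the unperturbed one. Abdesselam and Hasler [10] overcame a similar infrared problem for a particle coupled to massless bosons by a cluster expansion. We know of no corresponding result for the trapped Fermi gas.

In this work we control all orders of the weak-coupling series uniformly in $N$. Our starting point is Edwards' observation that McGuire's eigenstates are Slater determinants in the frame of the impurity [8,11]. We turn this property into an operator identity, in the spirit of Gutkin's intertwining operators [12], and estimate the terms that remain in the trap.

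Section II fixes the notation and Sec. III states the results. Section IV constructs the dressing, Sec. V bounds the dressed Hamiltonian, and Sec. VI completes the proof. Sections VII and VIII discuss and summarize the results.

## II. SYSTEM HAMILTONIAN

We set $\hbar=m=\omega=1$ and $h=(p^2+x^2)/2$. The impurity at $z$ and the $N$ identical fermions at $x_i$ are described by

$$
H=h_z+\sum_{i=1}^N h_{x_i}+g\sum_{i=1}^N\delta(x_i-z).\tag{1}
$$

We use

$$
k=\sqrt{2N},\qquad \gamma=\frac{\pi g}{k},\qquad y=\frac{\gamma}{2\pi}=\frac g{2k},
$$

and allow $g$ to be complex. For fixed $N$ the interaction is infinitesimally form bounded, so $H$ is an entire family of type (B) with compact resolvent [7].

At $g=0$ the ground state is simple and has energy $E_{\rm ni}=(N^2+1)/2$. Its energy shift has the Rayleigh–Schrödinger series

$$
\epsilon(N,\gamma)=N\sum_{j\ge1}B^{(j)}(N)\,\gamma^j,\tag{2}
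$$

whose radius of convergence we call $R_N$. For $\gamma>0$, the ground state is the upper branch of Ref. [6]. The local density prediction for $\epsilon/N$ is

$$
\mathcal E(\gamma)=\frac2\pi\left[y+(1+y^2)\arctan y\right]-y^2.\tag{3}
$$

We denote its Taylor coefficients in $\gamma$ by $B^{(j)}(\infty)$. They vanish for even $j\ge4$, while

$$
|B^{(j)}(\infty)|=\frac{4}{\pi j(j-2)(2\pi)^j}\qquad (j\ge3\text{ odd}).\tag{4}
$$

*Second quantization:* Let $\varphi_n$ be the real oscillator eigenfunctions and $c_n$ the associated annihilation operators. The projector onto $\varphi_0,\dots,\varphi_{N-1}$ is $\Pi$, its complement is $\bar\Pi$, and $F$ is the filled Fermi sea. For a one-body operator $a$, we write $\Gamma(a)=a\otimes\dots\otimes a$ and $d\Gamma(a)=\sum_i a_i$.

The operator $c^\dagger(f)$ creates the orbital $f$. For a linear functional $\ell$, we put $c(\ell)=\sum_n\ell(\varphi_n)c_n$, and $|f\rangle\langle\ell|$ denotes the map $v\mapsto f\,\ell(v)$. Functions act as functionals through the bilinear pairing $(f,v)=\int fv$. The superscript $T$ denotes the transpose for this pairing.

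With $\xi_n=|n+\tfrac12-N|\ge\tfrac12$, define

$$
K_{\rm p}=\sum_{n\ge N}\xi_nc_n^\dagger c_n,\qquad K=K_{\rm p}+\sum_{n<N}\xi_nc_nc_n^\dagger .
$$

Then $H_0=H|_{g=0}-E_{\rm ni}=K+h_z-\tfrac12$ has spectrum $\{0,1,2,\dots\}$. We put $L=H_0+1$. The form domain of $H$ is the domain of $L^{1/2}$.

*Conventions:* The constants implied by $\lesssim$ and $O(\cdot)$ are independent of $N$, $y$, and $z$. Throughout, $|y|\le y_0$ for a sufficiently small absolute constant $y_0\le1/8$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

*Oscillator functions:* We use $|\varphi_n|\le1$ [13]. Let $k_n=\sqrt{2n+1}$ and $a_n=\varphi_n(0)^2+\varphi_n'(0)^2/k_n^2$. Then

$$
a_nk_n=\frac2\pi+O\!\left(\frac1{n+1}\right),\qquad (k_n^2-x^2)\varphi_n(x)^2\lesssim k_n.\tag{5}
$$

The first relation follows from Stirling's formula. The second follows from the first, because $\varphi_n'^2+(k_n^2-x^2)\varphi_n^2$ has derivative $-2x\varphi_n^2$ and is therefore largest at $x=0$.

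## III. PERTURBATIVE RESULTS

**Theorem.** There are constants $\gamma_0>0$ and $C$, independent of $N$, with the following properties.

**(a)** For every $N\ge1$, $R_N\ge\gamma_0$. For complex $|\gamma|<\gamma_0$,

$$
|\epsilon(N,\gamma)-N\mathcal E(\gamma)|\le\frac{|\gamma|}{2\gamma_0}.\tag{6}
$$

For real $\gamma$ in this disc, the series (2) sums to the ground-state energy shift.

**(b)** For every $N\ge1$ and every $j\ge1$,

$$
|B^{(j)}(N)-B^{(j)}(\infty)|\le\frac1{2N\gamma_0^{\,j}}.\tag{7}
$$

**(c)** For all sufficiently large $N$,

$$
R_N\le2\pi\left(1+C\,\frac{\ln\ln N}{\ln N}\right).\tag{8}
$$

**(d)** For real $|\gamma|<\gamma_0$, let $E_i$ and $\lambda_i$ be the ordered eigenvalues of $H$ and $H_0$, counted with multiplicity. For all $i$ and $N$,

$$
|E_i-E_{\rm ni}-N\mathcal E(\gamma)-\lambda_i|\le C|\gamma|(1+\lambda_i).\tag{9}
$$

## IV. DRESSING THE FERMI SEA

*One-body operator:* We first work in the variable $u=k(x-z)$, with $q=-i\partial_u$ and $\langle u\rangle=(1+u^2)^{1/2}$. Fix a smooth, real, even function $\chi$ that vanishes for $|q|\le1/4$ and equals one for $|q|\ge1/2$. Let $\theta_\pm$ be the indicator functions of $\pm u>0$, and define

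$$
\vartheta(q)=\chi(q)\arctan\frac yq,\qquad m_\pm=e^{\pm i\vartheta(q)},\qquad M=m_+\theta_++m_-\theta_-.\tag{10}
$$

Since $\vartheta$ is odd, $m_\pm^T=m_\mp$, and $M$ commutes with the reflection $u\to-u$.

The symbols $\vartheta$, $m_\pm-1$, and $m_\pm^2-1$ are smooth. For $|q|\ge1/2$ they are power series in $y/q$ without constant term. They can be made to decay to any order by subtracting a combination of the functions $(1+iq)^{-n}$, which are the Fourier transforms of $\theta_+u^{n-1}e^{-u}/(n-1)!$. Hence their convolution kernels agree on each half-line with Schwartz functions whose seminorms are $O(|y|)$. The kernel $b_\pm$ of $m_\pm-1$ jumps by $\mp y$ at the origin.

We call an operator *local* if its kernel is $O(|y|\langle u-v\rangle^{-10})$. The operator $M-1$ is local, and $\partial_u(M-1)$ equals $-y\,{\rm sgn}(u)$ plus a local operator. Convolution preserves the decay $\langle u\rangle^{-10}$ up to a constant. For small $y_0$, the Neumann series thus defines

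$$
w=M^{-1},
$$

and $w-1=-(M-1)w$ is local. Both $M-1$ and $w-1$ map $L^2$ boundedly into $H^1$.

Let $d=b_+-b_-$ and $e=wd$. Both functions are odd and $e-d$ is continuous, so $e(0^\pm)=\mp y$. Write $e'=e_1-2y\delta$. Differentiating $Me=d$ gives

$$
r:=Me_1=d'+y(m_++m_-)\delta,\qquad \hat r(q)=2\,[\,y\cos\vartheta(q)-q\sin\vartheta(q)\,].\tag{11}
$$

By the choice of $\vartheta$, the smooth function $\hat r$ vanishes for $|q|\ge1/2$. Thus $r$ contains only momenta well below the Fermi momentum, and $e_1=wr$ is continuous.

*Two-body identity:* We write $M_z$ and $w_z$ for these operators in the variable $x$, and put

$$
d_z(x)=k\,d(u),\quad e_z(x)=k\,e(u),\quad r_z(x)=k^2r(u),\quad \ell_z(f)=(w_zf)(z).
$$

Then $\partial_xe_z=w_zr_z-g\delta(x-z)$ and $\partial_zM_zf=-d_zf(z)$. Differentiation of the inverse and translation covariance give, for Schwartz $f$,

$$
\partial_zw_zf=e_z\ell_z(f),\qquad \partial_xw_zf=w_zf'-e_z\ell_z(f),\qquad \partial_z\ell_z(f)=\ell_z(f').\tag{12}
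$$

It follows that $(\partial_z^2+\partial_x^2)w_zf=w_zf''-2(\partial_xe_z)\ell_z(f)$. Therefore, as distributions,

$$
\left[-\tfrac12\partial_z^2-\tfrac12\partial_x^2+g\delta(x-z)\right]w_zf=w_z\left[-\tfrac12f''+r_z\ell_z(f)\right].\tag{13}
$$

*Many-body identity:* Define $(W\Phi)(z)=\Gamma(w_z)\Phi(z)$. For fixed $N$, locality and the derivative formulas above show that $W$ and $W^{-1}$ are bounded on the Hilbert space and on the form domain. Their norms may grow with $N$ and are not used below.

Let $\Phi$ be a finite combination of eigenvectors of $H_0$. When $\partial_z^2$ acts on a determinant of dressed orbitals, the terms in which two different orbitals are differentiated contain $e_z\wedge e_z$ and vanish. Equation (13) therefore gives

$$
(H-E_{\rm ni})W\Phi=W\left[H_0-A_z\partial_z+Y_z+d\Gamma(V_z)\right]\Phi,\tag{14}
$$

where

$$
A_z=c^\dagger(d_z)c(\ell_z),\qquad Y_z=c^\dagger(r_z)c(\ell_z),\qquad V_z=[M_z,\tfrac12x^2]\,w_z .
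$$

The right side of Eq. (14) is square integrable and $W\Phi$ lies in the form domain. Hence $W\Phi$ lies in the operator domain of $H$.

## V. BOUNDING THE DRESSED HAMILTONIAN

Put $G=W^TW$ and

$$
X=W^T(H-E_{\rm ni}-N\mathcal E)W-H_0 .
$$

In this section we prove

$$
\|G-1\|\lesssim|y|,\qquad \|L^{-1/2}XL^{-1/2}\|\lesssim|y|.\tag{15}
$$

Most estimates are made at fixed $z$, for a state $\Xi$ of the majority particles.

*Field operator:* The inequality $|f(z)|^2\le\|f\|\|f'\|$ and the locality of $w-1$ give

$$
|\ell_z(f)|\lesssim k^{-1/2}\|(h+N)^{1/2}f\|.\tag{16}
$$

The part of $\ell_z$ with $n<2N$ thus has norm $O(k^{1/2})$, and $\sum_{n\ge2N}|\ell_z(\varphi_n)|^2/\xi_n\lesssim1/k$. We use $\|c(f)\|=\|f\|$ for the first part and the Cauchy–Schwarz inequality for the second. Since $\|d_z\|\lesssim|y|k^{1/2}$, we obtain

$$
\|c(\ell_z)\Xi\|\lesssim k^{1/2}\|(1+K_{\rm p}/N)^{1/2}\Xi\|,\qquad 
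\|A_z\Xi\|\lesssim|y|\left(k\|\Xi\|+\|K^{1/2}\Xi\|\right).\tag{17}
$$

*The operator $G$:* At fixed $z$, $G_z=\Gamma(1+T_z)$ with $T=w^Tw-1$. From $w^TM^TMw=1$ and $m_+m_-=1$,

$$
T=-w^T\left(\theta_+m_-^2\theta_-+\theta_-m_+^2\theta_+\right)w .
$$

Each kernel in the parentheses is supported on a quadrant where $|u-v|=|u|+|v|$. It is therefore the restriction to that quadrant of a Schwartz function of $(u,v)$, and remains trace class when multiplied by polynomial weights. Since $w-1$ is local, $\|\langle u\rangle T\langle u\rangle\|_1\lesssim|y|$.

A singular value decomposition gives $T_z=\sum_it_i|f_i\rangle\langle g_i|$ with $\sum_i|t_i|\lesssim|y|$. Each $f_i$ and $g_i$ is $\langle k(x-z)\rangle^{-1}$ times a unit vector. Consequently,

$$
G_z=\sum_{n\ge0}\frac1{n!}\sum_{i_1,\dots,i_n}t_{i_1}\cdots t_{i_n}\,c^\dagger(f_{i_1})\cdots c^\dagger(f_{i_n})\,c(g_{i_n})\cdots c(g_{i_1}).\tag{18}
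$$

This gives $\|G_z-1\|\le\exp(\sum_i|t_i|)-1$, which is the first bound in Eq. (15).

*The operator $Y_z$:* We claim that

$$
\|(Y_z-k^2e_1(0))\Xi\|\lesssim|y|\,\|(K+1+z^2)\Xi\|.\tag{19}
$$

Let $\Lambda$ project onto $h>N/2$, and split $r_z=r_<+r_>$ with $r_>=\Lambda r_z$. Since $\ell_z(r_z)=k^2e_1(0)$,

$$
Y_z-k^2e_1(0)=-c(\ell_z)c^\dagger(r_<)+c^\dagger(r_>)c(\ell_z)-\ell_z(r_>).\tag{20}
$$

The operator $c^\dagger(r_<)$ commutes with $K_{\rm p}$ and annihilates holes with $\xi_n\ge N/2$. The number $\mathcal N$ of such holes is an integer not exceeding $2K/N$, so $(1+K_{\rm p}/N)\mathcal N\le6K^2/N^2$. With $\|r_z\|\lesssim|y|k^{3/2}$ and Eq. (17), the first term of Eq. (20) contributes $O(|y|\|K\Xi\|)$.

For the other terms, put $t=p^2/2$. By Eq. (11), $t\le N/4$ on the momentum support of $r_z$. Iterating $h=t+x^2/2$ gives

$$
hr_>=\tfrac12\sum_{n\ge0}h^{-n}\Lambda\,x^2t^nr_z .
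$$

Differentiating $q^{2n}\hat r(q)$ twice shows that

$$
\|x^2t^nr_z\|\lesssim|y|k^{3/2}(1+z^2)(1+n)^2(N/4)^n .
$$

Since $\|h^{-1}\Lambda\|\le2/N$, we get $\|hr_>\|\lesssim|y|k^{3/2}(1+z^2)$. Equation (16) now gives $|\ell_z(r_>)|\lesssim|y|(1+z^2)$. We also have $k^{1/2}\|r_>\|\lesssim|y|\min(N,1+z^2)$, which together with Eq. (17) bounds the second term. This proves Eq. (19).

*The trap term:* We next show that

$$
\|(d\Gamma(V_z)-{\rm tr}\,\Pi V_0)\Xi\|\lesssim|y|\,\|(K+1+z^2)\Xi\|.\tag{21}
$$

The kernel of $V_z$ obeys

$$
|V_z(x,x')|\lesssim|y|\,(|x|+k^{-1})\,\langle k(x-x')\rangle^{-10},
$$

and $|x|$ may be replaced by $|x'|$ at the cost of one power of decay. With $\xi=|h-N|$, we have $1+x^2/k^2\lesssim\xi$ and $\|x\Pi\|\le k$. Hence $\|\Pi V_z\|$ and $\|V_z\xi^{-1/2}\|$ are $O(|y|)$.

By Eq. (12), the derivative of $V_z$ has rank one:

$$
\partial_zV_z=|\beta_z\rangle\langle\ell_z|,\qquad \beta_z=\tfrac12(x^2-z^2)d_z+V_zd_z .
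$$

Here $\|\beta_z\|\lesssim|y|k^{-1/2}(1+|z|)$. Equation (16) and an integration in $z$ give

$$
\|(V_z-V_0)\Pi\|_1\lesssim|y|(1+z^2).\tag{22}
$$

We treat the blocks $\Pi V_z$, $\bar\Pi V_z\bar\Pi$, and $\bar\Pi V_z\Pi$ in turn.

For any bounded $D=\Pi D$, we have $d\Gamma(D)-{\rm tr}D=-\sum_{n<N}c(D^T\varphi_n)c_n^\dagger$. Since $\sum_n\xi_n^{-2}\lesssim1$, the Cauchy–Schwarz inequality gives

$$
\|(d\Gamma(D)-{\rm tr}D)\Xi\|\le\|D\|\sum_{n<N}\|c_n^\dagger\Xi\|\lesssim\|D\|\,\|K\Xi\|.\tag{23}
$$

Equations (22) and (23) settle the first block.

The second block conserves the number $\nu$ of particles above the Fermi level. At fixed $\nu$ it contributes at most a constant times

$$
|y|\sum_{i=1}^\nu\|\xi_{(i)}^{1/2}\Xi\|\le|y|\sqrt\nu\,\|K^{1/2}\Xi\|\le\sqrt2\,|y|\,\|K\Xi\|,
$$

where $\xi_{(i)}$ acts on the $i$th such particle.

In the third block, Eq. (22) and $\|d\Gamma(a)\|\le\|a\|_1$ allow us to set $z=0$. For $D=\bar\Pi V_0\Pi$,

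$$
[d\Gamma(D^\dagger),d\Gamma(D)]=d\Gamma(D^\dagger D-DD^\dagger)\le\|D\|_2^2 .
$$

The operator $d\Gamma(D^\dagger)$ is covered by Eq. (23), so it remains to bound

$$
\|D\|_2^2\le\sum_{n<N}\xi_n^{-2}\,\|[h,V_0]\varphi_n\|^2.\tag{24}
$$

In the variable $u=kx$, we have $V_0=k^{-2}U$ with $U=[M,u^2/2]w$, and

$$
[h,V_0]=-\tfrac12(\partial_uU_1+U_1\partial_u)+k^{-4}[\tfrac12u^2,U],
$$

$$
U_1=[\partial_u,U]=[M,u]w-|\beta\rangle\langle\ell_0|,\qquad \beta=\tfrac12u^2d+[M,\tfrac12u^2]e .
$$

The operator $[M,u]$ maps $L^2$ into $H^1$ with norm $O(|y|)$, and $\|\beta\|_{H^1}\lesssim|y|$. Thus $U_1$ has norm $O(|y|)$ on $H^1$. The kernel of $[u^2,U]$ is $O(|y|\langle v\rangle^2\langle u-v\rangle^{-7})$.

For $n<N$ we have $\|q^2\varphi_n\|\lesssim1$ and $\|\langle u\rangle^2\varphi_n\|\lesssim k^4$. Therefore $\|[h,V_0]\varphi_n\|\lesssim|y|$, and Eq. (24) gives $\|D\|_2\lesssim|y|$. This proves Eq. (21).

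*The constant:* The numbers subtracted in Eqs. (19) and (21) add up to McGuire's energy:

$$
k^2e_1(0)+{\rm tr}\,\Pi V_0=N\mathcal E(\gamma)+O(|y|).\tag{25}
$$

To compute $e_1(0)$, let $\hat e_\pm$ be the Fourier transforms of $\theta_\pm e$. They are $O(|y|)$, and are analytic and decaying in the lower and upper half-plane, respectively. The equation $Me=d$ reads $m_+(1-\hat e_+)=m_-(1+\hat e_-)$, or

$$
\ln(1-\hat e_+)-\ln(1+\hat e_-)=-2i\vartheta .
$$

Integration against $[2\pi(\zeta-iq)]^{-1}$ with $\zeta>0$ yields

$$
\ln\left[1-\int_0^\infty \exp(-\zeta u)\,e(u)\,du\right]=\frac1\pi\int_{-\infty}^\infty\frac{q\vartheta(q)}{\zeta^2+q^2}\,dq .
$$

The Laplace integral equals $-y/\zeta+e_1(0)/\zeta^2+o(\zeta^{-2})$ for large $\zeta$. Comparing the terms of order $\zeta^{-2}$ gives

$$
e_1(0)=-\frac{y^2}2-\frac2\pi\int_0^\infty[q\vartheta(q)-y]\,dq.\tag{26}
$$

For the trace, we use the identity $[a(q),u^2/2]=-iua'(q)-a''(q)/2$. It gives

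$$
[M,\tfrac12u^2]=u\,\vartheta'(q)M\,{\rm sgn}(u)+O(|y|)
$$

in operator norm. The operator $\vartheta'(q)M$ is local. The kernel of its commutator with ${\rm sgn}(u)$ is supported where $|u|\le|u-v|$, so the sign can be moved to the left at a cost $O(|y|)$. Multiplying by $w$, we find

$$
V_0=k^{-1}|x|\,\vartheta'(p/k)+O(|y|/N).
$$

Let $v_n=\vartheta(p/k)\varphi_n$. Then $(h-n-\frac12)v_n=ik^{-1}x\vartheta'(p/k)\varphi_n+O(|y|/N)$ in $L^2$. Multiplying by ${\rm sgn}(x)\varphi_n$ and integrating by parts gives

$$
i(\varphi_n,V_0\varphi_n)=(\varphi_nv_n'-\varphi_n'v_n)(0)+O(|y|/N).\tag{27}
$$

Variation of constants in $\varphi_n''+k_n^2\varphi_n=x^2\varphi_n$ shows that

$$
\varphi_n(x)=\varphi_n(0)\cos k_nx+\frac{\varphi_n'(0)}{k_n}\sin k_nx+\rho_n(x),\qquad k_n|\rho_n|+|\rho_n'|\le|x|^3 .
$$

The kernel of $\vartheta(p/k)$ has third absolute moment $O(|y|k^{-3})$. The boundary term in Eq. (27) is therefore $ia_nk_n\vartheta(k_n/k)+O(|y|k^{-3})$. Using Eq. (5) and the vanishing of $\vartheta$ for $|q|\le1/4$, we obtain

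$$
(\varphi_n,V_0\varphi_n)=\frac2\pi\vartheta(k_n/k)+O(|y|/N).
$$

The sum over $n<N$ is a Riemann sum for the smooth function $\vartheta(\sqrt s)$ on $0\le s\le1$, so

$$
{\rm tr}\,\Pi V_0=\frac{2k^2}\pi\int_0^1q\vartheta(q)\,dq+O(|y|).
$$

When this is combined with Eq. (26), the cutoff $\chi$ drops out. The remaining integral is

$$
\int_1^\infty\left[q\arctan\frac yq-y\right]dq=\frac y2-\frac{1+y^2}2\arctan y,
$$

and Eq. (25) follows.

*The recoil term:* The bound on $A_z$ in Eq. (17) grows with $N$, and must be improved at low energy. Let $\mathbb 1_E$ project onto $K\le E$, and put $\alpha(z)=\langle F,G_zA_zF\rangle$. We claim that, for $|z|\le k/2$ and $E\ge1$,

$$
\|\mathbb 1_E\,(G_zA_z-\alpha(z))\,\mathbb 1_E\|\lesssim|y|E/k,\qquad |\alpha(z)|\lesssim|y||z|.\tag{28}
$$

For $E\ge N/4$, the first bound follows from Eq. (17). For $E<N/4$, call a level *soft* if $\xi_n\le E$ and *hard* otherwise. Let $S$ project onto the $O(E)$ soft levels. By Eq. (5), each of them satisfies $\varphi_n(x)^2\lesssim1/k$ for $|x|\le3k/4$. Outside this interval, $\langle k(x-z)\rangle^{-2}\lesssim k^{-4}$. Hence

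$$
\|S\langle k(x-z)\rangle^{-1}\|_2^2\lesssim E/k^2,\qquad \sum_{n\ \rm soft}\varphi_n(z)^2\lesssim E/k .
$$

The soft parts of $f_i$, $g_i$, $d_z/(|y|k^{1/2})$, and $\ell_z/k^{1/2}$ therefore have norm $O(\sqrt E/k)$. Their hard parts have norm $O(1)$. Here we discard the components of $\ell_z$ with $n\ge2N$, which annihilate the range of $\mathbb 1_E$.

We insert Eq. (18) into $G_zA_z$ and split every field operator into its soft and hard parts. On the range of $\mathbb 1_E$, the hard levels are occupied exactly as in $F$. There are three kinds of terms:

- A term with no soft factor reduces to a multiple of $\mathbb 1_E$.
- A term with one soft factor has an odd number of hard factors and vanishes.
- The terms with at least two soft factors have total norm $O(|y|k\cdot E/k^2)$. The sum over $n$ converges because of the factor $1/n!$.

Taking the expectation value in $F$ identifies the multiple of $\mathbb 1_E$ with $\alpha(z)$, up to the same error. This proves the first bound.

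Under reflection, $G_0$ is even and $A_0$ is odd, so $\alpha(0)=0$. With $\mathcal P=d\Gamma(p)$ we have $G_zA_z=e^{-iz\mathcal P}G_0A_0e^{iz\mathcal P}$. The vector $\mathcal PF$ has norm $k/2$ and is an eigenvector of $K$ with eigenvalue one. Thus $\alpha'(z)$ consists of two matrix elements of $G_zA_z$ between the orthogonal vectors $F$ and $\mathcal PF$. The first bound with $E=1$ gives $|\alpha'(z)|\lesssim|y|$, which proves the second bound.

*Combining the estimates:* By Eq. (14),

$$
X=(G-1)H_0+G\left[Y_z+d\Gamma(V_z)-N\mathcal E\right]-GA_z\partial_z .
$$

Let $P_E$ project onto $L\le E$, and let $\Phi=P_E\Phi$. The norms of $z^2\Phi$, $z\partial_z\Phi$, and $K^{1/2}\partial_z\Phi$ are $O(\|L\Phi\|)$, while $\|\partial_z\Phi\|\lesssim\|L^{1/2}\Phi\|$.

By the bound on $G-1$ and Eqs. (19), (21), and (25), the first two terms of $X\Phi$ are $O(|y|\|L\Phi\|)$. For the last term, note that $P_E\le\mathbb 1_E$ and that $\partial_z$ commutes with $\mathbb 1_E$. We can use Eq. (28) for $|z|\le k/2$ and Eq. (17) for $|z|>k/2$, or use Eq. (17) everywhere. The better of the two choices gives

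$$
\|P_EX\Phi\|\lesssim|y|\left[\|L\Phi\|+\min(E/k,\,k)\,\|L^{1/2}\Phi\|\right].\tag{29}
$$

Set $Z=L^{-1/2}XL^{-1/2}$, $\Delta_0=P_1$, and $\Delta_j=P_{2^j}-P_{2^{j-1}}$ for $j\ge1$. The block lower triangular part of $Z$ is $Z_\downarrow=\sum_j\Delta_jZP_{2^j}$. For any $\Phi$, Eq. (29) gives

$$
\|Z_\downarrow\Phi\|^2\lesssim|y|^2\sum_{j\ge0}\left[2^{-j}\|L^{1/2}P_{2^j}\Phi\|^2+\min\!\left(\frac{2^j}{k^2},\frac{k^2}{2^j}\right)\|\Phi\|^2\right]\lesssim|y|^2\|\Phi\|^2 .
$$

Both sums are geometric, so no factor $\ln N$ appears.

Finally, $H^T=H$ even for complex $g$. The matrix of $Z$ in a real eigenbasis of $H_0$ is therefore symmetric, and

$$
Z=Z_\downarrow+Z_\downarrow^T-\sum_j\Delta_jZ_\downarrow\Delta_j .
$$

Hence $\|Z\|\le3\|Z_\downarrow\|\lesssim|y|$. The bound on $X$ extends by density to the whole form domain, because $W$ is continuous there. This completes the proof of Eq. (15).

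## VI. BOUNDING THE COEFFICIENTS AND THE RADIUS OF CONVERGENCE

*Analyticity:* Suppose that $E_{\rm ni}+N\mathcal E(\gamma)+\lambda$ is an eigenvalue of $H$ with $|\lambda|=1/2$. Write its eigenvector as $W\Phi$. Then

$$
\left[(H_0-\lambda)L^{-1}+Z-\lambda L^{-1/2}(G-1)L^{-1/2}\right]L^{1/2}\Phi=0 .
$$

For all integers $n\ge0$ we have $|n-\lambda|/(n+1)\ge1/4$. By Eq. (15), the last two terms have total norm below $1/4$ if $y_0$ is small enough. This forces $\Phi=0$, a contradiction.

Put $\gamma_0=2\pi y_0$. For $|\gamma|\le\gamma_0$, the circle of radius $1/2$ about $E_{\rm ni}+N\mathcal E(\gamma)$ lies in the resolvent set of $H$. The associated Riesz projection is analytic in $\gamma$ and has rank one, as it does at $\gamma=0$.

The circle therefore encloses one simple eigenvalue, which is analytic in the disc and has the Taylor series (2). Since $|\epsilon-N\mathcal E|<1/2$ there, the Schwarz lemma gives Eq. (6) and Cauchy's inequalities give Eq. (7).

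*Real coupling:* For real $\gamma$ the operator $W$ is real, so $W^T=W^\dagger$. Let $\lambda$ be the Rayleigh quotient of $H_0$ in a state $\Phi$. By Eq. (15), the Rayleigh quotient of $H-E_{\rm ni}-N\mathcal E$ in $W\Phi$ is $\lambda+O(|y|)(1+\lambda)$. The min–max principle gives Eq. (9). For small $y_0$, this also shows that the enclosed eigenvalue is the lowest one. Parts (a), (b), and (d) are proved.

*Upper bound on the radius:* For $|\gamma|<R_N$, the operator $L^{-1/2}(H-E_{\rm ni}-\epsilon)L^{-1/2}$ is analytic and equals the identity plus a compact operator. It is not invertible near $\gamma=0$. By the analytic Fredholm theorem it is nowhere invertible, so $E_{\rm ni}+\epsilon$ is an eigenvalue of $H$ throughout this disc.

Taking the imaginary part of the energy of an eigenvector shows that ${\rm Im}\,\epsilon\ge0$ when ${\rm Im}\,\gamma\ge0$. We can now use Rogosinski's argument for typically real functions [14]. For $\rho<R_N$,

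$$
B^{(j)}(N)\rho^j=\frac2{\pi N}\int_0^\pi{\rm Im}\,\epsilon(N,\rho e^{i\phi})\,\sin j\phi\,d\phi .
$$

Since $|\sin j\phi|\le j\sin\phi$ on this interval,

$$
|B^{(j)}(N)|\,\rho^{\,j-1}\le jB^{(1)}(N)\lesssim j.\tag{30}
$$

Choose $j$ as the largest odd integer not exceeding $\ln N/[2\ln(2\pi/\gamma_0)]$. The right side of Eq. (7) is then at most $(2\pi)^{-j}/(2\sqrt N)$. By Eq. (4), $|B^{(j)}(N)|\gtrsim j^{-2}(2\pi)^{-j}$ for large $N$. Equation (30) gives $(R_N/2\pi)^{j-1}\lesssim j^3$, which proves part (c). ∎

## VII. DISCUSSION

Equation (7) shows that the limit $N\to\infty$ exists at every order and is given by McGuire's formula. Reference [6] established this at first order and supported it numerically at second and third order. In particular, every even coefficient beyond the second is $O(1/N)$.

The rate $1/N$ cannot be improved in general. The exact first-order coefficient of Ref. [6] is

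$$
B^{(1)}(N)=\frac{2\sqrt N\,\Gamma(N+\frac12)}{\pi^2N!}=\frac2{\pi^2}\left[1-\frac1{8N}+O(N^{-2})\right].
$$

The theorem also gives a controlled way to use the tabulated coefficients. For $|\gamma|<\gamma_0$ and any $J$,

$$
\left|\frac{\epsilon}{N}-\mathcal E(\gamma)-\sum_{j=1}^J\left[B^{(j)}(N)-B^{(j)}(\infty)\right]\gamma^j\right|\le\frac1{2N}\,\frac{(|\gamma|/\gamma_0)^{J+1}}{1-|\gamma|/\gamma_0}.\tag{31}
$$

The error decreases geometrically with the order and as $1/N$ with the system size. Equation (9) adds that every excitation energy changes by a relative amount $O(\gamma)$, although the energies themselves shift by an amount of order $N\gamma$.

The speculation of Ref. [6] is settled only in part. We have shown that $R_N$ stays above a positive constant and that $\limsup_{N\to\infty}R_N\le2\pi$. We have not shown that $R_N\to2\pi$. Since $\gamma_0$ is not evaluated, the theorem does not certify convergence at a particular experimental coupling. The strong-coupling series is not addressed.

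## VIII. CONCLUSION

We have studied the weak-coupling series for an equal-mass impurity in a harmonically trapped one-dimensional Fermi gas and proved four statements. (i) The series converges in a disc of the scaled coupling that is the same for all particle numbers. (ii) At every order its coefficients approach those of McGuire's formula, with an error of at most $1/(2N\gamma_0^j)$. (iii) The radius of convergence is asymptotically at most $2\pi$. (iv) The entire excitation spectrum is stable at weak coupling, uniformly in $N$.
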